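\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CK}{\mathcal{K}}

\begin{document}

\title[Ramsey structures and chain conditions]{Permutation modules of Ramsey structures and chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the submodules of the permutation modules $kM^d$, where $M$ is an $\omega$-categorical Ramsey structure and $k$ is a commutative ring. Suppose that $M$ is homogeneous in a finite relational language and that the number of types over $n$ points grows polynomially, in other words that $M$ is NIP. We prove that a submodule is then determined by its evaluations at sets of bounded size. Consequently $kM^d$ has finite length if $k$ is a field, and is noetherian if $k$ is noetherian. This applies to trees and to sets with several generic orders. The Ramsey property alone is not enough: we construct an $\omega$-categorical Ramsey structure $M$ such that $kM$ is not noetherian for any nonzero~$k$.
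\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable $\omega$-categorical structure with automorphism group~$G$. The permutation modules $kM^d$ of~$G$ occur in the theory of finite covers and in the theory of weighted automata over infinite alphabets. Two questions about them stand out, for a field~$k$. Camina and Evans~\cite{CE} asked whether $kM^d$ is always noetherian. Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{BFKM} asked whether it has finite length when $M$ is homogeneous in a finite relational language. Over a finite field, a positive answer to the second question would follow from Thomas's conjecture on reducts (see \cite[Remarks~1.3]{Ev}).

Finite length is known for a pure set~\cite{ER} and for the ordered set~$\Q$~\cite{BFKM}. Yang, Boja\'nczyk and Klin~\cite{YBK} proved it for free amalgamation classes in a finite binary language, possibly with one generic order added. They also proved it in characteristic zero for structures approximated by finite substructures with few orbits. The ascending chain condition alone is known under well-quasi-ordering hypotheses \cite{CE,GL}. Recently, Evans~\cite{Ev} proposed to attack both questions for Ramsey structures. He showed that membership of a vector $u$ in a submodule can then be tested by summing coefficients over the orbits of the stabilizer of a finite set~$S$. Since $S$ grows with~$u$, this does not give a chain condition.

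We answer the second question positively for all NIP Ramsey structures. For a structure homogeneous in a finite relational language, NIP means that the number of types over $n$ points is bounded by a polynomial in~$n$. We show that the sets $S$ in Evans's test can then be taken of bounded size, independently of the vector, the submodule and the commutative ring~$k$ (Theorem~\ref{bounded}). It follows that $kM^d$ has finite length if $k$ is a field, with an explicit bound, and that it is noetherian if $k$ is noetherian (Theorem~\ref{length}). These properties pass to every structure interpretable in~$M$ (Corollary~\ref{interpret}), and the modules of definable functions also have finite length (Corollary~\ref{functions}). No classification and no hypothesis on algebraic closure or imaginaries is needed. The examples include homogeneous trees and sets with several generic orders, for which finite length does not seem to appear in the literature (Section~\ref{S-examples}).

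The strategy comes from the work of Bouc and Th\'evenaz~\cite{BT} on correspondence functors. They attach to a simple functor a minimal set on which it is nonzero, and show that a large minimal set forces faster growth than a finitely generated functor can have. Minimal sets are therefore bounded, and finite length follows because evaluations are finite-dimensional. We follow the same plan. In our setting, a large minimal set forces a nonzero iterated difference of high order (Theorem~\ref{difference}), whereas polynomial growth makes all such differences vanish (Proposition~\ref{degree}).

We also settle the first question for Ramsey structures, in the negative (Theorem~\ref{counterexample}). The example is an atomless Boolean algebra with infinitely many relations added, and its growth is not polynomial. We do not treat the second question for Ramsey structures with the independence property, nor for structures which are not known to be interpretable in an NIP Ramsey structure.

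Apart from basic Fra\"\i ss\'e theory, the general results rest on two facts about extreme amenability, stated in Theorem~\ref{ramsey}. The last section also uses the Graham--Rothschild theorem. The evaluations of Section~\ref{S-evaluations} and the duality of Section~\ref{S-duality} are due to Evans~\cite{Ev}, and we include the short proofs that we need.

\section{Permutation modules and their evaluations}\label{S-evaluations}

We begin by fixing the notation. Throughout, $k$ is a nonzero commutative ring, $M$ is a countably infinite $\omega$-categorical structure, and $G=\Aut(M)$. Thus $G$ has finitely many orbits on each~$M^n$. If $S$ is a finite subset of~$M$, we write $G_S$ for its pointwise stabilizer. These subgroups form a basis of neighborhoods of the identity in~$G$.

\begin{definition}
Let $W$ be a $\Z G$-module. A finite subset $S$ of~$M$ \emph{supports} an element $w\in W$ if $G_S$ fixes~$w$. A $kG$-module is \emph{smooth} if each of its elements is supported by some finite set.
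\end{definition}

If $S$ supports~$w$, then $gS$ supports~$gw$. The basic smooth modules are the permutation modules $kM^d$. If $w$ is supported by the entries of a tuple $s\in M^d$, then $kGw$ is a quotient of the direct summand $k[Gs]$ of~$kM^d$. So every finitely generated smooth module is a quotient of a finite direct sum of modules~$kM^d$.

\begin{notation}
Let $X=M^d$ and let $S$ be a finite subset of~$M$. We denote by $X_S$ the finite set of orbits of $G_S$ on~$X$, and by
$$\Omega_S:kX\longrightarrow kX_S$$
the $k$-linear map sending each element of~$X$ to its orbit. The \emph{evaluation} at~$S$ of a $kG$-submodule $N$ of~$kX$ is the $k$-module $N(S):=\Omega_S(N)$.
\end{notation}

If $S\subseteq S'$, then $\Omega_S$ factors through~$\Omega_{S'}$. Each $g\in G$ induces a bijection $X_S\to X_{gS}$ which carries $\Omega_S(u)$ to $\Omega_{gS}(gu)$, hence $N(S)$ to~$N(gS)$.

\begin{definition}
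Let $t_d(n)$ be the largest number of orbits of $G_S$ on~$M^d$, for $|S|\leq n$. We say that $M$ has \emph{polynomial growth} if $t_1(n)$ is bounded above by a polynomial in~$n$.
\end{definition}

Choosing the entries of a tuple one at a time, we get
$$t_d(n)\leq t_1(n)\,t_1(n+1)\cdots t_1(n+d-1)\;.$$
So polynomial growth gives a polynomial bound for every~$t_d$. When $M$ is homogeneous in a finite relational language, polynomial growth is equivalent to NIP (see the introduction of~\cite{Si}).

\begin{definition}
\begin{enumerate}
\item A topological group is \emph{extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. We call $M$ a \emph{Ramsey structure} if $G$ is extremely amenable.
\item A class $\CK$ of finite structures has the \emph{Ramsey property} if, for all $A,B\in\CK$ and $c\geq1$, there is $C\in\CK$ with the following property. For every coloring of the embeddings $A\to C$ with $c$ colors, there is an embedding $\beta:B\to C$ such that the color of $\beta\alpha$ is the same for all embeddings $\alpha:A\to B$.
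\end{enumerate}
\end{definition}

\begin{theorem}\label{ramsey}
\begin{enumerate}
\item If a Fra\"\i ss\'e class of finite rigid structures has the Ramsey property, then the automorphism group of its limit is extremely amenable.
\item An open subgroup of an extremely amenable group is extremely amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is due to Kechris, Pestov and Todor\v cevi\'c \cite[Section~4]{KPT}. This form of it is recalled in \cite[Section~1.3]{Ev}. Part~(b) is Lemma~13 of~\cite{BPT}.
\end{proof}

\section{Duality}\label{S-duality}

The Ramsey property allows us to lift an element of a quotient without enlarging its support. This holds for the duals of permutation modules, which we now introduce.

Let $\widehat k=\Hom_\Z(k,\R/\Z)$ be the compact dual of the discrete group~$k$, and let $X=M^d$. The group $\widehat k^X$ of all functions $X\to\widehat k$ is compact, and $G$ acts continuously on it by $(gf)(x)=f(g^{-1}x)$. The $G$-invariant pairing
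$$\Big\langle f,\sum_x c_x\,x\Big\rangle:=\sum_x f(x)(c_x)$$
identifies $\widehat k^X$ with the group of all homomorphisms $kX\to\R/\Z$. The annihilator $N^\perp$ of a submodule $N$ of~$kX$ is a closed $G$-stable subgroup of~$\widehat k^X$. Since the characters of the abelian group $kX/N$ separate its points, every $u\notin N$ pairs nontrivially with some element of~$N^\perp$.

The next lemma is implicit in Section~2 of~\cite{Ev}.

\begin{lemma}\label{lift}
Suppose that $M$ is a Ramsey structure. Let $N\subsetneq N'$ be submodules of~$kX$ and let $W=N^\perp/N'^\perp$.
\begin{enumerate}
\item Some nonzero element of~$W$ is supported by a finite set.
\item If $S$ supports $w\in W$, then $w$ is the class of a function $f\in N^\perp$ which is supported by~$S$.
\item If $S$ supports a nonzero element of~$W$, then $N(S)\neq N'(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $u\in N'-N$, a finite set $T$ supporting~$u$, and $f\in N^\perp$ such that $\langle f,u\rangle\neq0$. The set
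$$\{h\in N^\perp\mid \langle h,u\rangle=\langle f,u\rangle\}$$
is nonempty, compact and stable under~$G_T$. By Theorem~\ref{ramsey}, it contains a point fixed by~$G_T$. This point is not in~$N'^\perp$, so its class is nonzero.

(b) The coset $w$ is a nonempty compact subset of~$N^\perp$, stable under~$G_S$. So it contains a fixed point of~$G_S$.

(c) By (b), there is $f\in N^\perp-N'^\perp$ which is constant on the orbits of~$G_S$. The homomorphism $\langle f,-\rangle$ factors through~$\Omega_S$, and it vanishes on~$N$ but not on~$N'$.
\end{proof}

\section{Polynomial behavior}\label{S-polynomial}

In this section, we turn the bound on the number of types into a bound on the degree of a function with respect to its parameters. We assume that $M$ is homogeneous in a finite relational language. We count equality among the relations and let $r\geq2$ be the largest arity.

Fix $d$ and let $X=M^d$. If $M$ has polynomial growth, there is an integer $D\geq0$ such that
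\begin{equation}\label{growth}
t_d\big((r-1)(D+1)\big)<2^{D+1}\;,
\end{equation}
because the right hand side grows exponentially with~$D$. We then set
$$\delta:=(r-1)D\;.$$

The following argument is the linear-algebraic proof of the Sauer--Shelah lemma, as in~\cite{Sm}.

\begin{proposition}\label{degree}
Suppose that \eqref{growth} holds. Let $B$ be an abelian group and let $f:X\to B$ be a function supported by a finite set~$S$. Then $f$ is a finite sum of functions $X\to B$, each of which is supported by a subset of~$S$ of cardinality at most~$\delta$.
\end{proposition}

\begin{proof}
Consider the atomic formulas with parameters in~$S$ whose variables are among $x_1,\ldots,x_d$, and in which at least one variable occurs. We call \emph{test} the characteristic function $X\to\{0,1\}\subset\Z$ of such a formula. There are finitely many tests, and each is supported by at most $r-1$ points of~$S$. By homogeneity, two elements of~$X$ are in the same orbit of~$G_S$ if and only if all tests agree on them. Hence the characteristic function of an orbit is a product of factors $\chi$ or $1-\chi$, where $\chi$ runs through the tests.

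Let $\chi_0,\ldots,\chi_D$ be tests. They have a common support $S'$ of cardinality at most $(r-1)(D+1)$. The map
$$(\chi_0,\ldots,\chi_D):X\longrightarrow\{0,1\}^{D+1}$$
is constant on the orbits of~$G_{S'}$, so it is not surjective, by~\eqref{growth}. If $\eta$ is not in its image, then
$$\prod_{\eta_i=1}\chi_i\;\prod_{\eta_i=0}(1-\chi_i)=0\;.$$
Expanding, we see that $\chi_0\cdots\chi_D$ is an integral combination of products of at most $D$ tests. By induction on the number of factors, the same is true of every product of tests, and therefore of the characteristic function of every orbit of~$G_S$.

Since $f$ is constant on these orbits, it is a finite sum of functions $x\mapsto\mu(x)\,b$, where $b\in B$ and $\mu$ is a product of at most $D$ tests. Such a function is supported by at most $(r-1)D$ points of~$S$.
\end{proof}

\section{Minimal sets}\label{S-minimal}

We now prove the estimate in the opposite direction. This section needs neither the Ramsey property nor any assumption on the language.

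\begin{definition}
Let $W$ be a $\Z G$-module. A \emph{minimal set} for~$W$ is a finite subset of~$M$ which supports a nonzero element of~$W$, and whose cardinality is as small as possible with this property.
\end{definition}

We shall take iterated differences, in the manner of the cogs of \cite{BFKM,YBK}. There, points are moved one at a time. This is not possible in general, because a vector may be fixed by $G_{Q-\{s\}}$ for every $s\in Q$ and still have no small support. Instead we move blocks whose sizes double at each step, so that counting alone shows that each difference is nonzero.

\begin{theorem}\label{difference}
Let $S$ be a minimal set for a $\Z G$-module~$W$ and let $w$ be a nonzero element of~$W$ supported by~$S$. Let $j\geq1$ be such that $|S|\geq 2^j-1$. Then there are $g_1,\ldots,g_j\in G$ such that the element
$$\theta=(1-g_j)\cdots(1-g_2)(1-g_1)\in\Z G$$
has the following properties.
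\begin{enumerate}
\item $\theta w\neq0$.
\item If $v$ is an element of any $\Z G$-module, and if $v$ is supported by a subset of~$S$ of cardinality less than~$j$, then $\theta v=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose pairwise disjoint subsets $Z_1,\ldots,Z_j$ of~$S$ with $|Z_i|=2^{i-1}$.

(a) Put $Q_0=S$ and $\theta_0=1$. We construct by induction $g_i\in G$ and a finite set $Q_i\supseteq S$ such that, with $\theta_i=(1-g_i)\theta_{i-1}$,
$$\theta_iw\neq0\;,\qquad Q_i\ \text{ supports }\ \theta_iw\;,\qquad |Q_i|\leq|S|+2^i-1\;.$$
These conditions hold for $i=0$. Suppose that they hold for $i-1$, where $1\leq i\leq j$. Since $Z_i\subseteq Q_{i-1}$, we have
$$|Q_{i-1}-Z_i|\leq|S|+2^{i-1}-1-2^{i-1}<|S|\;.$$
By minimality of~$S$, the set $Q_{i-1}-Z_i$ does not support the nonzero element~$\theta_{i-1}w$. So there is $g_i\in G$ which fixes $Q_{i-1}-Z_i$ pointwise and does not fix~$\theta_{i-1}w$. Thus $\theta_iw\neq0$. This element is supported by
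$$Q_i:=Q_{i-1}\cup g_iQ_{i-1}=Q_{i-1}\cup g_iZ_i\;,$$
and $|Q_i|\leq|Q_{i-1}|+2^{i-1}\leq|S|+2^i-1$. This completes the induction, and $\theta=\theta_j$ satisfies~(a).

(b) Let $\sigma\subseteq S$ support~$v$, with $|\sigma|<j$. Then $\sigma$ is disjoint from one of the blocks, say~$Z_i$. We claim that $Q_l-Z_i$ supports $\theta_lv$ for all $l<i$. This is clear for $l=0$. If $1\leq l<i$, then $Z_i\subseteq Q_{l-1}-Z_l$, so $g_l$ fixes $Z_i$ pointwise. Therefore
$$g_l(Q_{l-1}-Z_i)\subseteq Q_l-Z_i\;,$$
and the claim follows by induction on~$l$. In particular $Q_{i-1}-Z_i$ supports~$\theta_{i-1}v$, so $g_i$ fixes $\theta_{i-1}v$. Hence $\theta_iv=0$ and $\theta v=0$.
\end{proof}

\section{Finite length}\label{S-length}

Comparing the two previous sections, we obtain a bound for minimal sets and then the chain conditions. In this section, $M$ is a Ramsey structure which is homogeneous in a finite relational language and has polynomial growth. For a given~$d$, we let $\delta$ be as in Section~\ref{S-polynomial} and we set
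$$m:=2^{\delta+1}-2\;.$$
This integer depends only on $M$ and~$d$.

\begin{theorem}\label{bounded}
Let $N$ and $N'$ be $kG$-submodules of~$kM^d$.
\begin{enumerate}
\item If $N(S)=N'(S)$ for every subset $S$ of~$M$ with $|S|\leq m$, then $N=N'$.
\item An element $u\in kM^d$ belongs to~$N$ if and only if $\Omega_S(u)\in N(S)$ for every subset $S$ of~$M$ with $|S|\leq m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $(N+N')(S)=N(S)+N'(S)$, so it is enough to treat the case $N\subseteq N'$. Suppose that $N\neq N'$ and let $W=N^\perp/N'^\perp$. By Lemma~\ref{lift}, $W$ has a minimal set~$S$, and $N(S)\neq N'(S)$. So $|S|>m$, that is, $|S|\geq2^{\delta+1}-1$.

Let $w$ be a nonzero element of~$W$ supported by~$S$, and let $\theta$ be given by Theorem~\ref{difference} with $j=\delta+1$. By Lemma~\ref{lift}, $w$ is the class of a function $f\in N^\perp$ supported by~$S$. By Proposition~\ref{degree}, $f$ is a sum of functions supported by subsets of~$S$ of cardinality at most~$\delta$. These summands need not lie in~$N^\perp$, but $\theta$ annihilates each of them. Thus $\theta f=0$, and so $\theta w=0$. This contradicts the choice of~$\theta$.

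(b) Suppose that the condition holds. If $|S|\leq m$ and $g\in G$, then $\Omega_{g^{-1}S}(u)$ lies in $N(g^{-1}S)$, hence $\Omega_S(gu)$ lies in~$N(S)$. So $N$ and $N+kGu$ have the same evaluation at~$S$, and they are equal by~(a). The converse is clear.
\end{proof}

\begin{theorem}\label{length}
Let $\ell$ be the number of orbits of~$G$ on~$M^{m+d}$. There is an injective, inclusion-preserving map from the set of $kG$-submodules of~$kM^d$ to the set of $k$-submodules of~$k^\ell$. In particular:
\begin{enumerate}
\item If $k$ is a field, then $kM^d$ has length at most~$\ell$. If $k$ is artinian, every finitely generated smooth $kG$-module has finite length.
\item If $k$ is noetherian, every finitely generated smooth $kG$-module is noetherian.
\item If $k$ is finite, then $kM^d$ has only finitely many submodules.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose representatives for the orbits of~$G$ on~$M^m$, and let $S_1,\ldots,S_p$ be their sets of entries. With $X=M^d$, we have $\sum_i|X_{S_i}|=\ell$. Consider the inclusion-preserving map
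$$N\;\longmapsto\;\bigoplus_{i=1}^pN(S_i)\;\subseteq\;\bigoplus_{i=1}^pkX_{S_i}\cong k^\ell\;.$$
Every set of cardinality at most~$m$ is contained in a translate of some~$S_i$, so the image of~$N$ determines $N(S)$ whenever $|S|\leq m$. By Theorem~\ref{bounded}, the map is injective.

This gives (a), (b) and~(c) for the modules~$kM^d$. The chain conditions pass to finite direct sums and to quotients, hence to all finitely generated smooth modules.
\end{proof}

Many structures of interest, such as unordered trees, are not Ramsey structures themselves. They are reached by the next result.

\begin{corollary}\label{interpret}
Let $M_0$ be an infinite structure which is interpretable in~$M$, possibly with parameters, for instance a reduct of~$M$. As a module for~$\Aut(M_0)$, each $kM_0^d$ has finite length if $k$ is artinian, is noetherian if $k$ is noetherian, and has finitely many submodules if $k$ is finite.
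\end{corollary}

\begin{proof}
Let $A$ be the finite set of parameters. Expand $M$ by all relations obtained by substituting elements of~$A$ for some of the arguments of a relation of~$M$, including equality. The expansion is homogeneous in a finite relational language and has polynomial growth. Its automorphism group is~$G_A$, which is extremely amenable by Theorem~\ref{ramsey}. So we may assume that $A$ is empty.

Then $G$ acts on~$M_0$ by automorphisms, and the $G$-set $M_0^d$ is a quotient of a $G$-stable subset of some~$M^e$. Thus $kM_0^d$ is a quotient of a direct summand of~$kM^e$. Every $\Aut(M_0)$-submodule of~$kM_0^d$ is a $G$-submodule, so Theorem~\ref{length} applies.
\end{proof}

We end this section with duals. A function $M_0^d\to k$ is \emph{definable} if it is fixed by the pointwise stabilizer of a finite subset of~$M_0$. The \emph{smooth dual} of a smooth module is the set of linear forms on it which are fixed by such a stabilizer.

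\begin{corollary}\label{functions}
Let $k$ be a field and let $M_0$ be as in Corollary~\ref{interpret}.
\begin{enumerate}
\item The $\Aut(M_0)$-module $C(M_0^d)$ of definable functions $M_0^d\to k$ has finite length.
\item The smooth dual of a finitely generated smooth $\Aut(M_0)$-module has finite length.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) As before, we may assume that there are no parameters. By Proposition~\ref{degree}, $C(M^e)$ is spanned by functions with supports of bounded size. Such supports fall into finitely many orbits, and each of them supports a finite-dimensional space of functions. So $C(M^e)$ is a finitely generated smooth $kG$-module, and it has finite length by Theorem~\ref{length}. For a suitable~$e$, pulling back and extending by zero embeds $C(M_0^d)$ in~$C(M^e)$ as a $kG$-module.

(b) The smooth dual of a quotient of $\bigoplus_ikM_0^{d_i}$ embeds in $\bigoplus_iC(M_0^{d_i})$.
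\end{proof}

\begin{remark}
Part (b) implies that finitely generated smooth modules are closed under duals. For a pure set and for~$\Q$, see \cite{BFKM,BNS}. The modules in part~(a) are the Schwartz spaces from which Harman and Snowden~\cite{HS} build their tensor categories. A submodule in their sense is in particular stable under the group. So, for the structures considered here, these objects have finite length for every measure and in every characteristic.
\end{remark}

\section{Examples}\label{S-examples}

In this section, we describe some structures which satisfy the hypotheses of Section~\ref{S-length}.

\begin{example}\label{trees}
Consider the set of leaves of a finite rooted binary tree drawn in the plane. It carries the linear order from left to right, and the ternary relation $C(x;y,z)$ which says that some subtree contains $y$ and~$z$ but not~$x$. These structures form a Fra\"\i ss\'e class with strong amalgamation. It has the Ramsey property, as a consequence of Milliken's theorem (see~\cite{Bo2}). Let $M$ be its limit.

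A tree with $n\geq1$ leaves has $2n-1$ edges, if we count one edge below the root. A new leaf is attached to one of them, on the left or on the right. Hence
$$t_1(n)=n+2(2n-1)\;,$$
and $M$ has polynomial growth. Corollary~\ref{interpret} now applies to the homogeneous binary branching $C$-relation and to the corresponding $D$-relation, which are reducts of~$M$. It also applies to the dense binary tree whose elements are the meets of two distinct leaves, which is interpretable in~$M$.
\end{example}

\begin{example}
Fix $p,q\geq0$, not both zero. Consider finite sets equipped with $p$ linear orders and with $q$ structures as in Example~\ref{trees}, with no condition relating them. A free superposition of Ramsey classes with strong amalgamation in disjoint finite languages is again a Ramsey class~\cite{Bo1}. So the Fra\"\i ss\'e limit is a Ramsey structure. A type is determined by its $p+q$ components, and therefore
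$$t_1(n)\leq(2n+1)^p(5n-2)^q\qquad(n\geq1)\;.$$
Thus Theorem~\ref{length} applies. For $p=2$ and $q=0$ we get the generic permutation. Its finite substructures are not well-quasi-ordered by embeddability, so even the ascending chain condition is not given by the criterion of~\cite{GL}.
\end{example}

\section{An infinite ascending chain}\label{S-counterexample}

We now show that the Ramsey property by itself does not imply the ascending chain condition. We work with finite Boolean algebras and describe them through their sets of atoms, so that embeddings correspond to surjections.

\begin{definition}
A \emph{complex} is a finite nonempty set~$A$ with the following data.
\begin{enumerate}
\item Two families $R(A)\subseteq K(A)$ of nonempty subsets of~$A$, such that $R(A)$ contains all singletons and all nonempty proper subsets of members of~$K(A)$.
\item For each $n\geq1$, a linear order on $R_n(A)$ and a linear order on~$K_n(A)$. Here $R_n(A)$ (respectively~$K_n(A)$) is the set of $n$-tuples with distinct entries whose set of entries belongs to~$R(A)$ (respectively~$K(A)$).
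\end{enumerate}
No compatibility between the orders is required.
\end{definition}

Let $B$ be a complex and let $\pi:B\to A$ be a surjective map of sets. We make $A$ into a complex as follows. The members of $R(A)$ and $K(A)$ are the images of the members of $R(B)$ and~$K(B)$. Both $R(B)$ and $K(B)$ are closed under taking nonempty subsets, so condition~(a) holds for~$A$, and every element of $R_n(A)$ has a preimage in~$R_n(B)$. We order $R_n(A)$ by comparing least preimages, and we do the same for~$K_n(A)$. We say that $\pi$ is a \emph{quotient map} if $A$ carries this structure. A composite of quotient maps is a quotient map. Note that
\begin{equation}\label{collapse}
\text{if $\kappa\in K(B)$ and $\pi$ is not injective on~$\kappa$, then $\pi(\kappa)\in R(A)$,}
\end{equation}
because $\pi(\kappa)$ is then the image of a proper subset of~$\kappa$.

With a complex~$A$ we associate the Boolean algebra $2^A$ of its subsets, expanded by the following relations for each $n\geq 1$.
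\begin{itemize}
\item The relation $R_n(x_1,\ldots,x_n)$ holds if the $x_i$ are pairwise disjoint and the set $R_n(A)\cap(x_1\times\cdots\times x_n)$ is nonempty.
\item A relation of arity~$2n$ compares two tuples satisfying~$R_n$, by comparing the least elements of the two corresponding sets.
\item Two further relations are defined in the same way from~$K_n(A)$.
\end{itemize}
Let $\CK$ be the class of structures isomorphic to some~$2^A$. By construction, the embeddings $2^A\to2^B$ are the maps $x\mapsto\pi^{-1}(x)$, where $\pi:B\to A$ is a quotient map, and every substructure of~$2^B$ belongs to~$\CK$. The members of~$\CK$ are rigid, since their atoms are linearly ordered.

To prove the Ramsey property, we use the theorem of Graham and Rothschild~\cite{GR}, as is usual for statements about surjections (compare~\cite{Ma}). A surjection $\alpha$ between finite linearly ordered sets is \emph{rigid} if the map $a\mapsto\min\alpha^{-1}(a)$ is increasing. We write $[n]=\{1,\ldots,n\}$.

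\begin{theorem}[Graham--Rothschild]\label{GR}
Let $U_1,\ldots,U_p$ and $V_1,\ldots,V_p$ be nonempty finite linearly ordered sets and let $c\geq1$. For every large enough integer~$L$, the following holds. Given a coloring with $c$ colors of the families of rigid surjections $([L]\to U_i)_{i}$, there is a family of rigid surjections $(\alpha_i:[L]\to V_i)_i$ such that the color of $(\beta_i\alpha_i)_i$ is the same for all families of rigid surjections $(\beta_i:V_i\to U_i)_i$.
\end{theorem}

The case $p=1$ is the dual Ramsey theorem of~\cite{GR}, and the general case follows by the standard product argument.

\begin{proposition}\label{class}
The class $\CK$ is a Fra\"\i ss\'e class with the Ramsey property. Its limit is an $\omega$-categorical Ramsey structure.
\end{proposition}

\begin{proof}
We first attach ordered alphabets to a complex~$A$. Let $P_n(A)$ be the set of all $n$-tuples, with repetitions allowed, whose set of entries belongs to~$R(A)$. Let $P'_n(A)$ consist of $K_n(A)$ together with the elements of~$P_n(A)$ having a repeated entry. A tuple has a \emph{kernel}, which is the partition of~$[n]$ given by equal entries, and a \emph{reduced tuple}, obtained by keeping only the first occurrence of each entry. Fix a linear order on the partitions of~$[n]$ in which those with fewer blocks come first. We order $P_n(A)$ by kernels, and for a given kernel with $j$ blocks, by comparing reduced tuples in~$R_j(A)$. We order $P'_n(A)$ in the same way, except that tuples with distinct entries are compared in~$K_n(A)$.

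A quotient map $\pi:B\to A$ induces maps $P_n(B)\to P_n(A)$ and $P'_n(B)\to P'_n(A)$, using \eqref{collapse} for the second one. They are rigid surjections. Indeed, a tuple has a preimage with the same kernel, while a preimage with a different kernel has more blocks. So the least preimage has the same kernel, and its reduced tuple is the least preimage of the reduced tuple.

Next, for integers $b,L\geq1$, we define a complex $C=C(b,L)$. It is the disjoint union of \emph{cells} $c_{n,l}$ and~$c'_{n,l}$, for $n\in[b]$ and $l\in[L]$, where each of $c_{n,l}$ and $c'_{n,l}$ is a tuple of $n$ distinct points. The family $K(C)$ consists of the nonempty subsets of the cells. The family $R(C)$ is obtained from it by removing the whole cells $c'_{n,l}$ with $n\geq2$. For $n\leq b$, choose an order on $R_n(C)$ which begins with $c_{n,1}<\cdots<c_{n,L}$, and an order on $K_n(C)$ which begins with $c'_{n,1}<\cdots<c'_{n,L}$.

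Let $A$ be a complex with $|A|\leq b$, and let $\alpha$ be a family of rigid surjections
$$\alpha_n:[L]\to P_n(A)\;,\qquad\alpha'_n:[L]\to P'_n(A)\qquad(n\in[b])\;.$$
Define $\widetilde\alpha:C\to A$ by sending the tuple $c_{n,l}$ to~$\alpha_n(l)$ and the tuple $c'_{n,l}$ to~$\alpha'_n(l)$. We claim that $\widetilde\alpha$ is a quotient map. It sends $K(C)$ into~$K(A)$. It also sends $R(C)$ into~$R(A)$, because either $\alpha'_n(l)$ has its set of entries in~$R(A)$, or it has distinct entries and proper subsets of~$c'_{n,l}$ go to proper subsets of a member of~$K(A)$. Both induced maps are onto, since $R_n(A)\subseteq P_n(A)$ and $K_n(A)\subseteq P'_n(A)$. Finally, the least preimage of $a\in R_n(A)$ is~$c_{n,l}$, where $l=\min\alpha_n^{-1}(a)$, and similarly for~$K_n(A)$. By rigidity, the induced orders are the given ones. This proves the claim.

In particular, any two complexes are quotients of the same $C(b,L)$, so $\CK$ has the joint embedding property. Now let $A$ and~$B$ be complexes. To check the Ramsey property, we may assume that $|A|\leq|B|=b$. Apply Theorem~\ref{GR} to the $2b$ alphabets of~$A$ and the $2b$ alphabets of~$B$, and let $C=C(b,L)$. A coloring of the quotient maps $C\to A$ gives a coloring of the families of rigid surjections onto the alphabets of~$A$. Let $\alpha$ be the family of rigid surjections onto the alphabets of~$B$ provided by the theorem. For each quotient map $\pi:B\to A$, we have $\pi\circ\widetilde\alpha=\widetilde{\pi\alpha}$, where $\pi\alpha$ is the composite of~$\alpha$ with the rigid surjections induced by~$\pi$. So the color of $\pi\circ\widetilde\alpha$ does not depend on~$\pi$. This is the Ramsey property.

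Amalgamation follows by an argument of Ne\v set\v ril~\cite{Ne}. Given embeddings $E\to F_1$ and $E\to F_2$ in~$\CK$, embed $F_1$ and~$F_2$ in some~$F$, and let $H$ be given by the Ramsey property for $E$, $F$ and two colors. Color an embedding $E\to H$ according to whether it extends to~$F_1$. In a monochromatic copy of~$F$, the embedding through~$F_1$ extends, hence so does the embedding through~$F_2$. This yields an amalgam.

Thus $\CK$ has a Fra\"\i ss\'e limit. A substructure generated by $n$ elements has at most $2^n$ atoms, and there are finitely many complexes of each cardinality up to isomorphism. So the limit is $\omega$-categorical. It is a Ramsey structure by Theorem~\ref{ramsey}.
\end{proof}

\begin{theorem}\label{counterexample}
Let $M$ be the Fra\"\i ss\'e limit of~$\CK$ and let $k$ be any nonzero commutative ring. There are elements $u_2,u_3,\ldots$ of~$kM$, none of which lies in the $kG$-submodule generated by the others. In particular, $kM$ is not noetherian.
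\end{theorem}

\begin{proof}
For $n\geq2$, let $H_n$ be a complex on the set~$[n]$ such that $K(H_n)$ consists of all nonempty subsets and $R(H_n)$ of all nonempty proper subsets. Fix an embedding of $2^{H_n}$ in~$M$. Write $a_{n,I}$ for the image of $I\subseteq[n]$ and $a_{n,i}$ for the image of~$\{i\}$. Then $R_n(a_{n,1},\ldots,a_{n,n})$ does not hold. We set
$$u_n:=\sum_{I\subseteq[n]}(-1)^{n-|I|}\,a_{n,I}\;\in kM\;.$$

Fix $q\geq2$. Write $M$ as the union of an increasing chain of finite substructures $2^{B_l}$, all containing the chosen copy of~$2^{H_q}$. The preimages of $(1,\ldots,q)$ in the sets $K_q(B_l)$ form an inverse system of nonempty finite sets. Choose a compatible family of such preimages $(p^l_1,\ldots,p^l_q)$. For $x\in 2^{B_l}$, put
$$\varphi(x):=\begin{cases}1&\text{if $p^l_1,\ldots,p^l_q$ all belong to~$x$,}\\0&\text{otherwise.}\end{cases}$$
By compatibility, this does not depend on~$l$, so it defines a $k$-linear form $\varphi$ on~$kM$.

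Let $n\geq2$ and $g\in G$. Choose $l$ such that $2^{B_l}$ contains $ga_{n,1},\ldots,ga_{n,n}$. These sets form a partition of~$B_l$. Let $J$ be the set of indices $i\in[n]$ such that $ga_{n,i}$ contains at least one of $p^l_1,\ldots,p^l_q$. Then
$$\varphi(gu_n)=\sum_{J\subseteq I\subseteq[n]}(-1)^{n-|I|}=\begin{cases}1&\text{if $J=[n]$,}\\0&\text{otherwise.}\end{cases}$$
If $n>q$, then $J\neq[n]$ because $|J|\leq q$. Suppose that $n<q$ and $J=[n]$. Choosing one of the points in each~$ga_{n,i}$, we obtain a proper subset of a member of~$K(B_l)$, hence a member of~$R(B_l)$. Then $R_n(ga_{n,1},\ldots,ga_{n,n})$ holds, which is impossible since $g$ is an automorphism. Therefore $\varphi(gu_n)=0$ for all $n\neq q$ and all $g\in G$.

On the other hand, $J=[q]$ when $n=q$ and $g=1$, so $\varphi(u_q)=1$. Thus $u_q$ is not in the submodule generated by the other~$u_n$. The submodules $kGu_2+\cdots+kGu_q$ form a strictly increasing chain.
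\end{proof}

\begin{remark}
Lemma~\ref{lift} and Theorem~\ref{difference} hold for this structure, so it is the conclusion of Proposition~\ref{degree} which fails. The growth is far from polynomial: a set of $n$ elements can generate a subalgebra with $2^{2^n}$ elements, each of which is an orbit of its pointwise stabilizer.
\end{remark}

\end{document}
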